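\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\bC{\widehat{\C}}
\def\bR{\widehat{\R}}
\def\cL{{\mathcal L}}
\def\eps{\varepsilon}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Sing{\operatorname{Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Lemniscates and unimodular points]
{On intersection of lemniscates\\ and unimodular points on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Orevkov and Pakovich, a system $|P_1(z)|=|P_2(z)|=1$, where $P_1$ and $P_2$ are rational functions of degrees $n_1$ and $n_2$, has either infinitely many or at most $2n_1n_2$ solutions. We show that $k\ge1$ common poles of $P_1$ and $P_2$ lower this bound to $2n_1n_2-(k-1)(k-2)$, and that the new bound is attained for all $n_1,n_2,k$. We then prove that the largest finite number of points with $|x|=|y|=1$ on an irreducible plane curve of degree $d$ and genus at most $g$ is either $d^2+3d-2+2g$ or smaller by two. The first alternative holds for rational curves, for prime degrees, and in the upper half of the range of genera. Finally, we give a bound of optimal order which depends only on the number of distinct zeros and poles of $P_1$ and $P_2$.
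\end{abstract}

\maketitle

\section{Introduction}
For a non-constant meromorphic function $P$ on a compact Riemann surface $X$, we call the set
$$
   \cL_P=\{z\in X:\ |P(z)|=1\}
$$
the \emph{lemniscate} of $P$. A point of $\C^2$ is \emph{unimodular} if it lies on the torus $\T^2$, where $\T$ is the unit circle. We study two forms of one counting problem: how many common points two lemniscates $\cL_{P_1}$ and $\cL_{P_2}$ can have, and how many unimodular points a plane algebraic curve can have.

Our first result concerns rational functions, that is, the case $X=\bC$. A common pole of $P_1$ and $P_2$ is always counted with multiplicity equal to the smaller of its two orders.

\begin{theorem}\label{t1}
Let $P_1$ and $P_2$ be rational functions of degrees $n_1$ and $n_2$ with $k\ge1$ common poles. Then each of the conditions below implies the other two.
\begin{enumerate}
\item[{\rm(i)}] $\#(\cL_{P_1}\cap\cL_{P_2})>2n_1n_2-(k-1)(k-2)$.
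\item[{\rm(ii)}] $\#(\cL_{P_1}\cap\cL_{P_2})=\infty$.
\item[{\rm(iii)}] There are rational functions $W,B_1,B_2$ with $P_l=B_l\circ W$ and $B_l(\T)\subset\T$, $l=1,2$.
\end{enumerate}
Moreover, whenever $1\le k\le\min(n_1,n_2)$, the equality
$$
   \#(\cL_{P_1}\cap\cL_{P_2})=2n_1n_2-(k-1)(k-2)
$$
holds for some pair of rational functions of degrees $n_1,n_2$ with exactly $k$ common poles.
\end{theorem}

Composing $P_l$ on the left with a M\"obius transformation that preserves $\T$ does not change $\cL_{P_l}$. Hence the common poles may be replaced by the solutions of $P_1=a_1$, $P_2=a_2$ for any $a_1,a_2\notin\T$. In particular, the assumption $k\ge1$ is not a restriction.

Pakovich and Shparlinski \cite{ps} showed that (iii) holds as soon as there are more than $(n_1+n_2)^2$ common points. Orevkov and Pakovich \cite[Theorem 1.1]{op} replaced this number by $2n_1n_2$, which is the best bound in terms of the degrees alone. Theorem~\ref{t1} improves their bound for every $k\ge3$, and almost halves it when $P_1$ and $P_2$ have large degree and the same poles.

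The second form of the problem goes back to a question of Corvaja, Masser, and Zannier \cite{cmz} on the intersection of an algebraic curve with $\T^2$. Let $d\ge2$ and $0\le g\le\binom{d-1}2$. Denote by $N(d,g)$ the largest finite number of unimodular points on an irreducible curve in $\C^2$ of degree $d$ and geometric genus at most $g$, and set
$$
    M(d,g)=d^2+3d-2+2g.
$$

\begin{theorem}\label{t2}
For all $d$ and $g$, the number $N(d,g)$ equals either $M(d,g)$ or $M(d,g)-2$. It equals $M(d,g)$ in each of the following cases:
$$
 {\rm(a)}\ \ g=0;\qquad {\rm(b)}\ \ d\text{ is prime};\qquad
 {\rm(c)}\ \ g\ge\lfloor (d-2)^2/4\rfloor .
$$
\end{theorem}

Thus the exact bound for rational curves of degree $d$ is $d^2+3d-2$, whereas \cite{op} gives $2d^2$. (In the bound $d^2$ stated in \cite[Theorem 2.1]{ps}, the degree has to be computed after the Cayley transform of both coordinates: already the line $x+y+1=0$ has two unimodular points.) We expect that $N(d,g)=M(d,g)$ always, but we have not been able to close the gap of two points in general.

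Both theorems are proved along the following lines. The curve parametrized by $(P_1,P_2)$ is projected to the quotient of $\bC\times\bC$ by the reflection in $\T^2$, which is a four-sphere. The non-real solutions of the complexified system become double points of the image, and the slice-Bennequin inequality shows that singularities of the curve force many such double points (Proposition~\ref{p.main}). The idea of applying a genus bound in such a quotient appears in the recent paper of Lundberg, Rosen, and Zhang \cite{lrz}. They count zeros of polynomials in $z$ and $\bar z$ using smooth curves, a different real structure, and the Thom conjecture in $\C\mathbb P^2$. In our situation the quotient has no second homology, and the whole gain comes from singular points. The examples for Theorem~\ref{t1} are grown from the extremal harmonic polynomials of Geyer \cite{ge}. Those for Theorem~\ref{t2} are obtained in Section~\ref{s3} by gluing two curves, in the manner of Viro \cite{vi} and Shustin \cite{sh}. A related problem with prescribed degree and genus, for real curves with finitely many real points, is treated in \cite{bdim}.

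In Section~\ref{s4} we improve the bound of \cite{op} in another direction, by removing the degrees from it.

\begin{theorem}\label{t3}
Let $P_1$ and $P_2$ be non-constant rational functions whose zeros and poles in $\bC$ form a set of $s$ points. Then $\cL_{P_1}\cap\cL_{P_2}$ has at most $3(s-1)^2$ isolated points. For each $s\ge3$, there are such functions for which this intersection is finite and has at least $(s-1)(s-2)$ points.
\end{theorem}

\section{Intersection of lemniscates}\label{s2}

\subsection{Regular intersection points}
A zero of a smooth map from a surface to $\R^2$ is called \emph{regular} if the Jacobian does not vanish at it. Regular zeros survive $C^1$-small perturbations; this will be used throughout without comment. The next lemma allows us to consider regular zeros only. A similar comparison of two opposite perturbations is made in \cite[\S3]{lrz}.

\begin{lemma}\label{l.reg}
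Let $H$ be a map from a Riemann surface to $\R^2$ with harmonic components and with at least $N$ isolated zeros. Then $H$ has arbitrarily small regular values $c$, outside any prescribed set of measure zero, such that $\#H^{-1}(c)\ge N$.
\end{lemma}

\begin{proof}
By the theorems of Sard and Fubini, there is a line $\ell=\ker\lambda$ in $\R^2$ almost all of whose points are regular values outside the prescribed set. Let $z_0$ be an isolated zero of $H$. The zero set of the harmonic function $\lambda\circ H$ contains two short arcs which start at $z_0$ and are otherwise disjoint. On each of them $H$ takes values in $\ell$ and vanishes only at $z_0$. So, for every small $c\in\ell\setminus\{0\}$, each arc contains a preimage of $c$ or of $-c$. Hence $\#H^{-1}(c)+\#H^{-1}(-c)\ge2N$.
\end{proof}

We apply this mostly to $H=(\log|P_1|,\log|P_2|)$, which is a proper map on the complement of the zeros and poles. Thus, multiplying $P_1$ and $P_2$ by constants close to $1$, we can make the lemniscates smooth and transversal without decreasing the number of isolated common points. The intersection is then finite. Its cardinality is even, since $\log|P_2|$ changes sign an even number of times on each component of $\cL_{P_1}$.

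\subsection{A refinement of the B\'ezout bound}
We need the slice-Bennequin inequality, which Rudolph \cite{ru} derived from the work of Kronheimer and Mrowka \cite{km}.

\begin{theorem}\label{t.ru}
Let $L\subset S^3$ be the closure of a braid with $m$ strings and exponent sum $e$. If $L$ bounds a smooth compact connected oriented surface $\Sigma$ in the four-ball, then $\chi(\Sigma)\le m-e$.
\end{theorem}

The conclusion is clearly unaffected by reversing the orientation of the ball. For a point $p$ of a curve on a smooth complex surface, let $m_p$, $r_p$, and $\mu_p$ be the multiplicity, the number of branches, and the Milnor number. The link of $p$ is the closure of a braid with $m_p$ strings and exponent sum $\mu_p+m_p-1$. Since $\mu_p\ge(m_p-1)^2$ and $r_p\le m_p$, we have
\begin{equation}\label{e.mu}
   \mu_p-r_p+1\ge(m_p-1)(m_p-2)\ge0 .
\end{equation}

\begin{proposition}\label{p.main}
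Let $P_1,P_2$ be meromorphic functions of degrees $n_1,n_2\ge1$ on a compact Riemann surface $X$ of genus $g$. Assume that $(P_1,P_2)$ maps $X$ birationally onto a curve $C\subset Q=\bC\times\bC$. Then the number $N$ of isolated points of $\cL_{P_1}\cap\cL_{P_2}$ satisfies $N\le 2n_1n_2$ and
$$
   N\le 2n_1n_2+2g-\sum_{p\in\Sing C}(\mu_p-r_p+1).
$$
\end{proposition}

\begin{proof}
Let $\sigma(x,y)=(1/\bar x,1/\bar y)$. This involution of $Q$ has fixed set $\T^2$. We first put $C$ in general position by automorphisms of $Q$. By Lemma~\ref{l.reg}, we may assume that there are at least $N$ regular intersection points. By Kleiman's transversality theorem, for all $\psi$ in a non-empty Zariski open subset of $\mathrm{PGL}_2(\C)^2$ the curves $\psi C$ and $\sigma C$ meet transversally, at smooth points of both. The elements $A$ of the Lie algebra with $\sigma_*A=-A$ form a real form of the underlying complex vector space, so $\exp(2A)$ lies in this subset for arbitrarily small such $A$. Since $\sigma\exp(A)=\exp(-A)\sigma$, after replacing $C$ by $\exp(A)C$ we may assume that $C$ and $\sigma C$ meet transversally in $2n_1n_2$ smooth points. At least $N$ of them lie on $\T^2$. Those outside $\T^2$ form, say, $\kappa$ pairs $\{p,\sigma p\}$, and
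\begin{equation}\label{e.kappa}
   N\le 2n_1n_2-2\kappa .
\end{equation}
This proves the first inequality, and also the second one if $C$ is smooth. Suppose that $C$ has $l\ge1$ singular points.

The quotient $Q/\sigma$ is a smooth manifold, and near $\T^2$ the projection $\pi:Q\to Q/\sigma$ has the local form $(\theta,w)\mapsto(\theta,w^2)$, where $\theta\in\R^2$ and $w\in\C$. This manifold is the double of a bidisc and is diffeomorphic to $S^4$ (see \cite{le}; our real structure is that of a hyperboloid). At a point $p\in C\cap\T^2$, the kernel of $d\pi$ consists of the vectors $v$ with $d\sigma(v)=-v$. If such a vector is tangent to $C$, then it is tangent to $\sigma C$, and so it is zero. Hence $\pi$ immerses the smooth part of $C$. The only points of $C$ identified by $\pi$ are the above $\kappa$ pairs, and they give transversal double points of $\pi(C)$. Near $\Sing C$, the map $\pi$ is a local diffeomorphism.

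At each of the $\kappa$ double points, replace the two crossing discs by an annulus with the same oriented boundary. Then remove the images of small Milnor balls around the points of $\Sing C$. What remains is a smooth connected oriented surface of genus $g+\kappa$ with $\sum r_p$ boundary circles. Join the $l$ balls into a tree by $l-1$ disjoint arcs on this surface, and remove thin tubular neighbourhoods of the arcs as well. The removed set is now a single ball. Its complement in $S^4$ is therefore a ball, and it contains a connected surface $\Sigma$ with
$$
   \chi(\Sigma)=2-2(g+\kappa)-\sum r_p+(l-1).
$$
Up to a mirror image, $\partial\Sigma$ is a connected sum of the links of the singular points.

A connected sum of two closed braids along any chosen components is again a closed braid: conjugate the braids so that these components contain the last and the first string respectively, and place the braids side by side with this string in common. So our connected sum is the closure of a braid with $\sum m_p-(l-1)$ strings and exponent sum $\sum(\mu_p+m_p-1)$. Theorem~\ref{t.ru} gives $\chi(\Sigma)\le1-\sum\mu_p$, that is,
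$$
   2\kappa\ge\sum(\mu_p-r_p+1)-2g .
$$
Together with \eqref{e.kappa}, this completes the proof.
\end{proof}

\begin{corollary}\label{c.main}
Let $P_1,P_2$ be meromorphic functions of degrees $n_1,n_2$ with $k\ge1$ common poles on a compact Riemann surface of genus $g$. Then $\cL_{P_1}\cap\cL_{P_2}$ has at most $2n_1n_2+2g-(k-1)(k-2)$ isolated points.
\end{corollary}

\begin{proof}
Let $h$ be the degree of the map $(P_1,P_2)$ onto its image $C$. If $h=1$, then $C$ has multiplicity $k$ at $(\infty,\infty)$, and we apply Proposition~\ref{p.main} and \eqref{e.mu}. If $h\ge2$, we apply the first inequality of the proposition to the normalization of $C$. It bounds the number of isolated points by $h\cdot2n_1n_2/h^2\le n_1n_2$, which suffices because $(k-1)(k-2)\le n_1n_2$.
\end{proof}

\subsection{Adding zeros and poles}
For the constructions it is convenient to replace circles by lines. Let $\bR=\R\cup\{\infty\}$. Given rational functions $U$ and $V$, consider the system
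\begin{equation}\label{e.sys}
    U(z)\in\bR,\qquad V(z)\in\bR+i .
\end{equation}
We denote by $\nu(U,V)$ the number of its regular solutions in $\C$, that is, of the solutions at which $U$ and $V$ are unramified and the two curves in \eqref{e.sys} are transversal. In the next two lemmas we assume that
$$
   U\sim\alpha z^a,\qquad V\sim\beta z^b\qquad(z\to\infty),\qquad \alpha\beta\ne0,\quad b\ge1 .
$$

\begin{lemma}\label{l.lin}
If $a\ge1$, then there is a linear polynomial $\Lambda$ with an arbitrarily large root such that
$$
   \nu(U,V\Lambda^{\pm1})\ge\nu(U,V)+a,\qquad \nu(U\Lambda,V)\ge\nu(U,V)+b .
$$
\end{lemma}

\begin{proof}
Put $z=R\zeta$ and $\Lambda=\theta(1-\omega\zeta)$, where $\theta,\omega\in\T$ are generic, $\theta$ is close to $1$, and $R\to+\infty$. The old solutions survive. After division by powers of $R$, the system for $(U,V\Lambda^{\pm1})$ tends, away from $\zeta=0,1/\omega$, to
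$$
   \Im(\alpha\zeta^a)=\Im(\beta\zeta^b\Lambda^{\pm1})=0 .
$$
The first equation defines $a$ lines $\zeta=\rho\zeta_0$, $\rho\in\R$. In the second one we may replace $\Lambda^{-1}$ by $\overline\Lambda$. On each line it then becomes, after division by $\rho^b$, a linear equation in $\rho$ with non-zero coefficients. This gives $a$ new regular solutions. The last inequality is obtained by exchanging the roles of the two equations.
\end{proof}

The second lemma adds common zeros to $U$ and $V$. It rests on the theorem of Geyer \cite{ge}: for every $k\ge2$ there is a polynomial $p$ of degree $k$ such that the equation $p(w)=\bar w$ has exactly $3k-2$ solutions. By Lemma~\ref{l.reg}, after adding a constant to $p$ we may assume that there are at least $3k-2$ regular solutions. Replacing $p(w)$ by $p(\tau w)/\bar\tau$, we can give $p$ any non-zero leading coefficient.

\begin{lemma}\label{l.cl}
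If $a\ne b$, then for every $k\ge1$ there is a polynomial $Z$ of degree $k$ with arbitrarily large roots such that
$$
   \nu(UZ,VZ)\ge\nu(U,V)+k|a-b|+3k-2 .
$$
\end{lemma}

\begin{proof}
Rotating the variable, we may assume that $\mu=\beta/\alpha$ is not real. Multiplying $U$ and $V$ by the same constant close to $1$, to be included in $Z$, we may also assume that $\arg\alpha$ is generic. Put $z=R\zeta$, where $R\to+\infty$. We shall find $Z$ such that
\begin{equation}\label{e.Z}
   Z(R\zeta)\to(1-\zeta)^k
\end{equation}
and the system for $(UZ,VZ)$ has $3k-2$ regular solutions tending to $\zeta=1$.

Set $G=U\cdot\Im(V/U)$. Near $\zeta=1$ we have $\Im(V/U)\ne0$, and the system is equivalent to the single complex equation $GZ=1$, with the same regular solutions. Let $c=1/G(R)$. Then $c\sim R^{-b}/(\alpha\Im\mu)$, so $c\to0$ and $c/|c|$ has a limit. The function $cG(R\zeta)$ equals $1$ at $\zeta=1$. Near this point it converges, with all derivatives, to $\zeta^a\Im(\mu\zeta^{b-a})/\Im\mu$. Write the differential of the limit at $\zeta=1$ as $w\mapsto Aw+B\bar w$. Here $B\ne0$, because $a\ne b$.

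If $k=1$, take $Z=c+1-\zeta$. Then $\zeta=1$ is a solution. It is regular, since the differential of $GZ$ there is $-d\zeta/c+O(1)$. If $k\ge2$, take
$$
   Z=c\bigl(1-\eps(Aw+Bp(w))\bigr),\qquad \zeta=1+\eps w,\qquad \eps=|c|^{1/(k-1)},
$$
where $p$ is as above. As a polynomial in $\zeta$, this tends to a non-zero multiple of $(1-\zeta)^k$, and we choose the leading coefficient of $p$ so that \eqref{e.Z} holds. On compact sets of the $w$-plane, $(GZ-1)/\eps$ tends to $B(\bar w-p(w))$ in $C^1$. This gives the required $3k-2$ solutions.

By \eqref{e.Z}, we have $Z\to1$ on compact sets of the $z$-plane, so the old solutions survive. Finally, away from $\zeta=0,1$, the rescaled system tends to one equivalent to
$$
   \Im(\mu\zeta^{b-a})=\Im\bigl(\alpha\zeta^a(1-\zeta)^k\bigr)=0 .
$$
The first equation defines $|a-b|$ lines through $0$, none of which contains $1$. Along each of them, $\arg\zeta^a$ is constant modulo $\pi$, while $\arg(1-\zeta)$ runs with non-zero speed through an open interval of length $\pi$. Since $\arg\alpha$ is generic, each line carries $k$ regular solutions different from $0$.
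\end{proof}

\subsection{Proof of Theorem~\ref{t1}}
Corollary~\ref{c.main} with $g=0$ shows that (i) implies (ii), and the converse is trivial. The equivalence of (ii) and (iii) is contained in \cite[Theorem~1.1]{op}.

Let $k\le n_1\le n_2$. We construct rational functions $U,V$ of degrees $n_1,n_2$, with exactly $k$ common zeros, such that
\begin{equation}\label{e.goal}
   \nu(U,V)\ge2n_1n_2-(k-1)(k-2).
\end{equation}
Lemma~\ref{l.cl}, applied to the pair $(1,z)$, gives a polynomial $Z$ of degree $k$ with $Z(0)\ne0$ and
$$
   \nu(Z,zZ)\ge4k-2=k(k+1)-(k-1)(k-2).
$$

Suppose that $n_2>k$. Multiplying by linear factors as in Lemma~\ref{l.lin}, we pass from $(Z,zZ)$ to polynomials $U,V$ of degrees $n_1,n_2$ with $\nu(U,V)\ge n_1n_2-(k-1)(k-2)$. Then we divide $V$ successively by $n_2$ linear factors. Each division preserves the degrees and adds $n_1$ solutions, so we reach \eqref{e.goal}.

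Suppose now that $n_1=n_2=k$. For large real $R$, the regular solutions for $(Z,zZ)$ survive when $zZ$ is replaced by $zZ/(1+z/R)$. They do not change when we further subtract the real multiple $RZ$ of the first function. Thus the functions $U=Z$ and $V=-R^2Z/(z+R)$ have degree $k$, and $\nu(U,V)\ge4k-2$. Dividing $V$ by $k-1$ linear factors adds $k(k-1)$ solutions, and we again obtain \eqref{e.goal}.

In both cases the common zeros of $U$ and $V$ are exactly the zeros of $Z$. Set $P_1=1-2i\eps/U$ and $P_2=1-2i/V$, where $\eps>0$ is small. These functions have $k$ common poles, and their lemniscates are $U^{-1}(\bR+i\eps)$ and $V^{-1}(\bR+i)$. After an application of Lemma~\ref{l.reg}, the intersection is finite and has at least $2n_1n_2-(k-1)(k-2)$ points. By the first part of the theorem, it has exactly this many. \qed

\section{Unimodular points on plane curves}\label{s3}

\subsection{Gluing of two blocks}
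For integers $0<j<n$ and $m\ge0$, let $\Pi(n,j,m)$ be the polygon with vertices $(0,0)$, $(j+m,0)$, $(m,n)$, $(0,n+m)$. It is a triangle if $m=0$. We call the edge from $(j+m,0)$ to $(m,n)$ the \emph{main edge}.

\begin{definition}
A \emph{block} of type $(n,j,m)$ is an irreducible polynomial $F=\sum c_{ab}\xi^ay^b$ with Newton polygon $\Pi(n,j,m)$ whose terms on the main edge are $\xi^m(y^n+\xi^j)$. We denote by $\delta(F)$ the number of nodes of the affine curve $F=0$, and by $\nu(F)$ the number of regular zeros of $F$ on the cylinder $i\R\times\T$.
\end{definition}

If only the two extreme monomials occur on the main edge, then their coefficients can be made equal to $1$ by a real dilation of $\xi$, a rotation of $y$, and a multiplication of $F$ by a constant. These operations do not change $\delta(F)$ or $\nu(F)$, and we perform them tacitly. The following lemma is a version of patchworking for nodal curves (cf.~\cite{vi}, \cite{sh}).

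\begin{lemma}\label{l.glue}
Let $F_1$ and $F_2$ be blocks of types $(n,j,m)$ and $(n,e,0)$, where $j+e=n$, and let $d=n+m$. Then
$$
   N(d,g)\ge\nu(F_1)+\nu(F_2)\qquad\text{for}\quad g=\tbinom{d-1}2-\delta(F_1)-\delta(F_2).
$$
\end{lemma}

\begin{proof}
Let $c_{ab}$ and $c'_{ab}$ be the coefficients of $F_1$ and $F_2$. We regard those off the main edges as parameters varying near their initial values. Put $u=(1-x)/2$, $v=(1+x)/2$, and
$$
  f(x,y)=\sum c_{ab}\Bigl(\frac u{\eps^e}\Bigr)^ay^bv^{d-a-b}
   +\Bigl(\frac u{\eps^e}\Bigr)^m\sum_{na+eb<ne}c'_{ab}\Bigl(\frac v{\eps^j}\Bigr)^ay^bu^{n-a-b}.
$$
This polynomial has degree $d$ and contains $y^d$. Let $f_1(\xi,y)$ be obtained from $f$ by the substitution $u=\eps^e\xi$, $v=1-\eps^e\xi$. Let $f_2(\xi,y)$ be obtained from $\eps^{em}f$ by the substitution $v=\eps^j\xi$, $u=1-\eps^j\xi$. In $f_1$, the terms of the second sum carry the factors $\eps^{ne-na-eb}$. In $f_2$, the terms of the first sum carry the factors $\eps^{n(j+m)-na-jb}$; here the exponent is positive off the main edge, and the main edge contributes $y^n+\xi^e$ at $\eps=0$. Thus $f_l$ is a polynomial in $\eps$ which equals $F_l$ at $\eps=0$, for $l=1,2$.

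Let us show that the monomials off the main edge of a block $F$ can interpolate arbitrary values at its nodes. Consider the closure of the curve $F=0$ in the toric surface of its Newton polygon. The sections of its dualizing sheaf are the forms $h\,d\xi/F_y$, where $h$ is a linear combination of the monomials $\xi^ay^b$ with $(a+1,b+1)$ interior to the polygon. Since the curve is irreducible, for each node there is a differential on the normalization whose only poles are simple poles at the two preimages of this node. It is a section of the dualizing sheaf, and the corresponding $h$ vanishes at all the nodes except this one.

Near each node of $F_l$, the polynomial $f_l$ has a unique critical point, which is non-degenerate. The critical value is a holomorphic function of $\eps$ and the parameters. At $\eps=0$ it depends only on the coefficients of $F_l$, and its partial derivatives with respect to them are the values of the monomials at the node. By the preceding paragraph and the implicit function theorem, for small $\eps>0$ we can choose the parameters, tending to their initial values as $\eps\to0$, so that all these critical values vanish. Then the curve $f=0$ has at least $\delta(F_1)+\delta(F_2)$ nodes.

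This curve is irreducible for small $\eps$. Indeed, otherwise $f_1/c_{0d}$ would be a product of two non-constant factors, monic in $y$ and of degree at most $d$ in $\xi$. Their coefficients are symmetric functions of roots of $f_1$, so they are uniformly bounded for $|\xi|\le1$. Passing to the limit, we would obtain a factorization of $F_1$. Hence the curve is irreducible and has genus at most $g$.

Finally, for $x=\exp(-2\eps^e\xi')$ we have $u/\eps^e\to\xi'$, and $|x|=1$ if $\xi'\in i\R$. So the regular zeros of $F_1$ on the cylinder give $\nu(F_1)$ regular zeros of $f$ on $\T^2$ near $x=1$. In the same way we get $\nu(F_2)$ regular zeros near $x=-1$. A small generic dilation of the coordinates preserves all of them and makes the set of unimodular points finite.
\end{proof}

\subsection{Rational blocks}

\begin{lemma}\label{l.rat}
Let $n=j+e$, where $j,e\ge1$ are coprime, and let $d=n+m$, $m\ge0$. There is a block $F$ of type $(n,j,m)$ such that $\delta(F)=\binom{d-1}2-\frac12(n-1)(e-1)$ and
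$$
   \nu(F)\ge nj+n+j-1+\begin{cases}0,& m=0,\\ m^2+2mn+3m-2,& m\ge1.\end{cases}
$$
\end{lemma}

\begin{proof}
The condition $t^n\in\R$ defines the real line and $n-1$ other lines $e^{i\varphi}\R$, where $\varphi=\pi l/n$, $0<l<n$. On each of the latter, the imaginary part of $t(t-1)^{j-1}$ has $j-1$ simple zeros different from $0$. Indeed, $\varphi+(j-1)\arg(t-1)$ runs with non-zero speed through the interval $(j\varphi,j\varphi+(j-1)\pi)$, and neither the endpoints nor the value at $t=0$ belong to $\pi\Z$. Splitting the root $1$, we get a monic polynomial $q$ of degree $j$ with the same property, with $q(0)=0$, and with all roots real and simple. Fix a small $\rho>0$ such that $q(q-\rho)$ has $2j$ distinct real roots.

For small $\eps>0$, set $U=t^{-n}$ and $V=(i\rho-1/\eps)/q(t)$. For $t\ne0$, the system \eqref{e.sys} reads
$$
    t^n\in\R,\qquad \Im q=\eps\bigl(|q|^2-\rho\Re q\bigr).
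$$
It has $2j-1$ regular solutions on $\R\setminus\{0\}$, and $(n-1)(j-1)$ regular solutions near the zeros found above. After the substitution $t=\eps^{-1/j}w$, the second equation tends to $\Im w^j=|w|^{2j}$. On the ray $\arg w=\pi l/n$, $0<|l|<n$, this means that $|w|^j=\sin(\pi jl/n)$, and the right-hand side is positive for exactly one of $l$ and $-l$. This gives $n-1$ further regular solutions. Thus, in the variable $z=1/t$, we have
$$
   \nu(U,V)\ge nj+j-1,\qquad U=z^n,\qquad V\sim\beta z\quad(z\to\infty).
$$

If $m\ge1$, we multiply $U$ and $V$ by a polynomial of degree $m$ as in Lemma~\ref{l.cl}, which adds $m(n-1)+3m-2$ solutions. Then, for any $m\ge0$, we divide $V$ by $m+1$ linear factors as in Lemma~\ref{l.lin}, which adds $(m+1)(n+m)$ solutions. The total is the number stated in the lemma.

For the resulting functions, put $\xi=i/U$ and $y=1-2i/V$. The solutions of \eqref{e.sys} are mapped to the cylinder $i\R\times\T$. In the variable $t$ we have $\xi=p_1/r$ and $y=p_2/r$, where $p_1,p_2,r$ are polynomials of degrees $n+m$, $j+m$, $m$. Replace them by generic nearby polynomials of the same degrees. Then the zeros of $\xi$ and $y$ are simple and distinct, and $(\xi,y)$ has one pole of orders $(n,j)$ and $m$ poles of orders $(1,1)$, the latter with distinct values of $y/\xi$. So $(\xi,y)$ birationally parametrizes a curve $F=0$ with Newton polygon $\Pi(n,j,m)$, which is smooth on the boundary of the toric surface. Being generic, this curve has only nodes as singularities, and they lie off the cylinder. Hence our solutions give distinct regular zeros of $F$.

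Since the curve is rational, $\delta(F)$ is the number of interior lattice points of $\Pi(n,j,m)$. The main edge has no lattice points other than its ends, so $F$ is a block. This edge cuts the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$ into $\Pi(n,j,m)$ and a triangle which, by Pick's formula, has $(n-1)(e-1)/2$ interior lattice points. This gives the value of $\delta(F)$.
\end{proof}

\subsection{Blocks with separated variables}

\begin{lemma}\label{l.D}
Let $0\le2\delta<n$. There is a polynomial $D$ of degree $n$, with $\delta$ double and $n-2\delta$ simple roots, such that $\Im D$ has $2n$ simple zeros on $\T$, and $D$ is negative at $\delta$ of them and positive at the others.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/n}$ and
$$
   D_0(y)=c\,(y-1)^{2\delta+1}\prod_{l=2\delta+1}^{n-1}(y-\omega^l).
$$
For a suitable $c\ne0$ we have $D_0(e^{i\theta})=ie^{in\theta/2}\rho(\theta)$ with a real function $\rho$. At the points $\theta_l=(2l+1)\pi/n$, $0\le l<n$, the imaginary part has simple zeros, and $D_0$ takes the values $(-1)^{l+1}\rho(\theta_l)$. The values at $\theta_{l-1}$ and $\theta_l$ have opposite signs exactly when $\omega^l$ is not a root, that is, when $1\le l\le2\delta$. Choose the sign of $c$ so that the value at $\theta_0$ is positive. Then exactly $\delta$ of these $n$ values are negative.

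It remains to perturb $D_0$ so that each root $e^{i\varphi}$ of multiplicity $2h+1$ (here $h=0$ or $h=\delta$) produces $2h+1$ simple zeros of $\Im D$ at which $D>0$. Near this root, $D_0(e^{i\theta})\sim i\kappa(\theta-\varphi)^{2h+1}$ with real $\kappa\ne0$. Replace the root by a simple root $e^{i\varphi+\eps a_0}$ and double roots $e^{i\varphi+\eps a_l}$, $1\le l\le h$, where the $a_l$ are distinct non-zero real numbers. Let $D$ be the result of doing this at all the roots. As $\eps\to+0$,
$$
   \eps^{-2h-1}D\bigl(e^{i(\varphi+\eps\tau)}\bigr)\to
   E(\tau)=i\kappa(\tau+ia_0)\prod_{l=1}^h(\tau+ia_l)^2 .
$$
Choose the sign of $a_0$ so that $E(0)>0$, let the signs of $a_0,\dots,a_h$ alternate, and let $|a_0|\ll\dots\ll|a_h|$. For real $\tau$,
$$
   \arg E(\tau)=-\arctan\frac\tau{a_0}-2\sum_{l=1}^h\arctan\frac\tau{a_l}.
$$
In the $h+1$ ranges $|a_l|\ll\tau\ll|a_{l+1}|$, where $a_{h+1}=\infty$, this odd function is alternately close to $\pi/2$ and $-\pi/2$. So it has at least $2h+1$ real zeros. At each of them $E>0$, and they are simple zeros of $\Im E$, which is a polynomial of degree $2h+1$.
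\end{proof}

\begin{lemma}\label{l.sep}
Let $0<e<n$, $\gcd(n,e)\le2$, $0\le2\alpha\le e$, and $0\le2\delta<n$. There is a block $F$ of type $(n,e,0)$ with $\delta(F)=\alpha\delta$ and $\nu(F)\ge2ne-2\alpha\delta$.
\end{lemma}

\begin{proof}
Let $A$ be a monic real polynomial with $e-2\alpha$ simple negative roots, $\alpha$ double positive roots, and no other roots. Take $D$ from Lemma~\ref{l.D}, and set
$$
    F=KA(\xi/i)-D(y),
$$
where $K>0$ is large. The non-zero critical values of $KA$ differ from those of $D$. So the singular points of the curve are the $\alpha\delta$ nodes given by pairs of double roots. Let $y_0$ be a zero of $\Im D$ on $\T$. The equation $KA(x)=D(y_0)$ has $e$ simple real roots if $D(y_0)>0$, and $e-2\alpha$ such roots if $D(y_0)<0$. This gives $(2n-\delta)e+\delta(e-2\alpha)=2ne-2\alpha\delta$ regular zeros on the cylinder.

It remains to check that $F$ is irreducible. If $\gcd(n,e)=1$, then already $y^n+\xi^e$ is irreducible. If $\gcd(n,e)=2$ and $F$ is reducible, then it has two factors, with weighted leading parts $y^{n/2}\pm i\xi^{e/2}$. By the weighted B\'ezout theorem, they have $ne/4$ common zeros in $\C^2$, counted with multiplicity. These must all be nodes, which is impossible since $\alpha\delta<ne/4$.
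\end{proof}

\subsection{Proof of Theorem~\ref{t2}}
On the normalization of an irreducible curve of degree $d\ge2$, the coordinates $x,y$ are functions of some degrees $n_1,n_2\in[1,d]$ with $k=n_1+n_2-d$ common poles. If $k=0$, then by Proposition~\ref{p.main} there are at most $2n_1n_2\le d^2/2$ isolated unimodular points. If $k\ge1$, we use Corollary~\ref{c.main} and
$$
   2n_1n_2-(k-1)(k-2)=d^2-(d-n_1)^2-(d-n_2)^2+3k-2\le d^2+3d-2 .
$$
Thus $N(d,g)\le M(d,g)$. Applying Lemma~\ref{l.reg} to an extremal curve, we may assume that the curve is transversal to $\T^2$ and has no singular points on it. Hence $N(d,g)$ is even, and so is $M(d,g)$. It remains to prove the lower bounds.

Let $1\le e<n\le d$ and $\gcd(n,e)=1$. Suppose that
\begin{equation}\label{e.g}
   g=\tfrac12(n-1)(e-1)-\delta,\qquad 0\le2\delta<n .
\end{equation}
We glue the block of Lemma~\ref{l.rat}, with $j=n-e$ and $m=d-n$, to the block of Lemma~\ref{l.sep} with $\alpha=1$. (If $e=1$, then $\delta=0$ and we take $\alpha=0$.) Since
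$$
   nj+n+j-1+2ne-2\delta=M(n,g),\qquad M(d,g)-M(n,g)=m^2+2mn+3m,
$$
Lemma~\ref{l.glue} gives
\begin{equation}\label{e.low}
   N(d,g)\ge M(d,g)\ \text{ if } n=d,\qquad N(d,g)\ge M(d,g)-2\ \text{ if } n<d .
\end{equation}
The choice $n=d$, $e=1$ proves (a), which includes the case $d=2$. If $n$ is an odd prime, then every $g$ between $0$ and $\binom{n-1}2$ has the form \eqref{e.g} with $2\le e<n$. Taking $n=d$, we obtain (b).

To prove (c), let $d\ge3$ and $h=\lfloor(d-1)/2\rfloor$. The assumption in (c) means that $\binom{d-1}2-g\le\lfloor d/2\rfloor h$. Therefore
$$
   \tbinom{d-1}2-g=\alpha h+\delta\qquad\text{with}\quad 0\le2\alpha\le d-2,\quad 0\le\delta\le h .
$$
Lemma~\ref{l.sep} provides a block of type $(d,d-2,0)$ with $\alpha h$ nodes and a block of type $(d,2,0)$ with $\delta$ nodes. Gluing them, we get
$$
   N(d,g)\ge2d^2-2(\alpha h+\delta)=M(d,g).
$$

Finally, let $d$ be composite and $g<\lfloor(d-2)^2/4\rfloor$. Let $n$ be the largest prime below $d$. In view of \eqref{e.low}, it is enough to show that
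\begin{equation}\label{e.prime}
   \tbinom{n-1}2\ge\lfloor(d-2)^2/4\rfloor-1 .
\end{equation}
By a theorem of Nagura \cite{na}, for $x\ge25$ there is a prime between $x$ and $6x/5$. So for $d\ge30$ we have $n-2>5d/6-2>(d-2)/\sqrt2$, which implies \eqref{e.prime}. For $d<30$ it suffices to consider $d=4,6,10,12,16,18,22,28$. For these values, the left-hand side of \eqref{e.prime} equals $1,6,15,45,66,120,153,231$, and the right-hand side equals $0,3,15,24,48,63,99,168$. \qed

\section{Functions with few zeros and poles}\label{s4}

\subsection{The upper bound in Theorem~\ref{t3}}
We eliminate logarithms by two applications of Rolle's theorem. This is the method of Khovanskii \cite{kh}; see also \cite{bs}.

Let $S$ be the set of zeros and poles, and let $H=(h_1,h_2)=(\log|P_1|,\log|P_2|)$. Then $dh_l=\Re\omega_l$, where the forms $\omega_l=dP_l/P_l$ have simple poles with real residues. Set $\gamma=\omega_2/\omega_1$. If $\gamma$ is constant, then it is real, $h_2-\gamma h_1$ is constant, and $H$ has no isolated zeros. So let $n=\deg\gamma\ge1$. Composing $H$ with a generic rotation of $\R^2$, we may assume that $\omega_1$ has a pole at every point of $S$ and that the poles of $\gamma$ are simple. Then $\omega_1$ has $m=s-2$ zeros, counted with multiplicity. They include the poles of $\gamma$, so $n\le m$. The rational function $\eta=d\gamma/\omega_1$ has degree at most $m+2n$, and it has a pole of order at least $3$ at each pole of $\gamma$.

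We claim that the map $(\Im\gamma,\Re\eta)$ has at most $3m^2$ isolated zeros. By Lemma~\ref{l.reg}, it is enough to count the preimages $z$ of a generic point $(b_1,b_2)\in\R^2$. Each of them gives a common point $(z,\bar z)$ of the curves
$$
   \gamma(z)-\overline\gamma(w)=2ib_1,\qquad \eta(z)+\overline\eta(w)=2b_2
$$
in $\bC\times\bC$, where the bar denotes conjugation of the coefficients. These curves have no common component, since a component of the first one lies in the second for at most one $b_2$. Both pass through the $n^2$ points where $\gamma(z)=\overline\gamma(w)=\infty$, the second one with multiplicity at least $3$. By the B\'ezout theorem, they have at most $2n(m+2n)-3n^2\le3m^2$ other common points, as claimed.

By Lemma~\ref{l.reg} again, we only have to bound $\#H^{-1}(c)$ for a generic point $c=(c_1,c_2)$. The set $h_1=c_1$ consists of smooth closed curves. Between two consecutive points of $H^{-1}(c)$ on such a curve there is a point where $dh_1\wedge dh_2=0$, that is, a point of the graph $\Gamma=\gamma^{-1}(\bR)$. Hence $\#H^{-1}(c)$ does not exceed the number of points of $\Gamma$ where $h_1=c_1$.

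Remove from $\Gamma$ the points of $S$, the zeros of $\omega_1$, the critical points of $\gamma$, and the isolated zeros of $(\Im\gamma,\Re\eta)$. These are at most $s+m+(2n-2)+3m^2$ points. They include the poles of $\gamma$, so the rest of $\Gamma$ consists of open arcs. The valency of a point of $\Gamma$ is twice the local degree of $\gamma$. Therefore the number of arcs exceeds the number of removed points by at most $2n-2$. On each arc, $\gamma$ is a real coordinate, and $dh_1/d\gamma=\Re(1/\eta)$ vanishes either identically or nowhere. So $h_1$ takes the generic value $c_1$ at most once on each arc, and
$$
   \#H^{-1}(c)\le s+m+4(m-1)+3m^2<3(m+1)^2=3(s-1)^2 . \eqno{\Box}
$$

\subsection{The examples for Theorem~\ref{t3}}
Let $A_1=z^{s-1}$ and $A_2=(z-1)^{s-2}$. The set $\Re A_1=0$ consists of $s-1$ lines through $0$, and the set $\Re A_2=0$ consists of $s-2$ lines through $1$. Their angles with the real axis are odd multiples of $\pi/(2s-2)$ and of $\pi/(2s-4)$ respectively. None of the lines is the real axis, and no two are parallel, because $s-1$ and $s-2$ have different parity. Hence $(\Re A_1,\Re A_2)$ has $(s-1)(s-2)$ regular zeros.

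For large $R>0$, the forms
$$
   \omega_l=\frac{dA_l}{\prod_{j=1}^s\bigl(1-z/(jR)\bigr)},\qquad l=1,2,
$$
are regular at infinity. Their poles $jR$ are simple, with non-zero real residues $a_{lj}$, and $\sum_ja_{lj}=0$. Since $\omega_l\to dA_l$ as $R\to\infty$, for suitable real constants $c_l=c_l(R)$ the functions
$$
   h_l=c_l+\sum_{j=1}^s a_{lj}\log|z-jR|
$$
tend to $\Re A_l$ on compact sets. Fix $R$ such that $(h_1,h_2)$ has at least $(s-1)(s-2)$ regular zeros. These survive when we replace the $a_{lj}$ by close rational numbers, still with zero sums. If $K$ is their common denominator, then $Kh_l=\log|P_l|$ for rational functions $P_l$ whose zeros and poles are $R,2R,\dots,sR$. An application of Lemma~\ref{l.reg} makes the intersection of their lemniscates finite. \qed

\end{document}
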